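\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exact Surface Tension and Gumbel Fluctuations]{Diffuse Interface Energies in One-Dimensional Random Media: Exact Surface Tension and Gumbel Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
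We study one-dimensional Allen-Cahn functionals whose coefficients form a random checkerboard with cell size $\delta$ far below the interface width $\epsilon$. For a constant gradient coefficient, Morfe and Wagner proved that the surface tension converges in probability to a function of $\kappa=\lim\epsilon^{-1}\delta|\log\epsilon|$. We allow an arbitrary joint law of the two coefficients, compute the limit in closed form, and prove that convergence holds almost surely for all scalings at once. The result extends to media with a finite range of dependence.

For checkerboards with nondegenerate wells and every finite $\kappa$, including $\kappa=0$, we also identify the fluctuations. The surface tension obeys a Gumbel law on the scale $(\delta/\epsilon|\log\epsilon|)^{1/2}$. Its values on different intervals are governed by a Poisson process whose intensity is given by a Fredholm determinant.
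\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cost of a phase transition in a one-dimensional medium whose heterogeneities, of size $\delta$, are much finer than the interface width $\epsilon$. The energy of a phase field $u:I\to[-1,1]$ on a bounded interval $I$ is
\begin{equation*}
\mathscr F_{\epsilon,\delta}(u;I)=\int_I\Big(\frac\epsilon2a(\delta^{-1}x)|u'|^2+\frac1\epsilon\theta(\delta^{-1}x)W(u)\Big)dx,
\end{equation*}
where $W\ge0$ is continuous and vanishes exactly at $\pm1$. The medium is a random checkerboard: $(a,\theta)=(A_k,\Theta_k)$ on $(k-\frac12,k+\frac12)$, where the pairs $(A_k,\Theta_k)$, $k\in\Z$, are independent copies of a random vector $(A,\Theta)$ with values in a compact subset of $(0,\infty)^2$. The dependence between $A$ and $\Theta$ is arbitrary. We study the finite-volume surface tension
\begin{equation*}
\sigma_{\epsilon,\delta}(I)=\min\{\mathscr F_{\epsilon,\delta}(u;I)\mid u(\inf I)=-1,\ u(\sup I)=1\}
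\end{equation*}
in terms of the parameters
\[
\gamma=\epsilon^{-1}\delta,\qquad \kappa_\epsilon=\gamma|\log\epsilon| .
\]

If one first homogenizes and then applies the theorem of Modica and Mortola \cite{MM}, one obtains the surface tension
\[
\bar\sigma=\sigma_W\sqrt{\bar m},\quad\text{where}\quad \bar m=\bar a\,\E[\Theta],\quad \bar a=\E[A^{-1}]^{-1},\quad \sigma_W=\int_{-1}^1\sqrt{2W(u)}\,du .
\]
In periodic media the iterated limit gives the correct answer whenever $\gamma\to0$; see \cite{MW1} and the references given there. For the checkerboard, Morfe and Wagner \cite{MW1} showed that it is correct if $\kappa_\epsilon\to0$. In \cite{MW2} they discovered that for larger $\delta$ the interface lowers its energy by settling on an atypical piece of the medium, and they called this the \emph{rare events regime}.

Their main theorem \cite[Theorem 1]{MW2} treats the case $a\equiv1$. It states that if $\gamma\to0$ and $\kappa_\epsilon\to\kappa\in[0,\infty]$, then $\sigma_{\epsilon,\delta}(I)$ converges in probability to a number $\check\sigma(\kappa)$. The function $\check\sigma$ is continuous and nonincreasing. It is obtained by inverting a rate function, which is in turn an infimum over all transition profiles. For nonconstant $a$ they treat the endpoint $\kappa=\infty$ and leave the extension of the theorem open.

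We prove this extension, evaluate the limit, and determine the next order in the asymptotics.

\subsection{The Surface Tension of the General 1D Checkerboard}
The limit depends on the law of the medium through a single function $g:\R\to\R$, defined by
\begin{equation}\label{E:g}
\E\big[\exp\big(g(s)A^{-1}-s\Theta\big)\big]=1 .
\end{equation}
For instance, $g(s)=-\log\E[e^{-s\Theta}]$ if $a\equiv1$. Set $W_\beta=\beta^{-1}g(\beta W)$ and $W_0=\bar mW$, and define
\begin{equation}\label{E:formula}
\Phi(\beta)=\int_{-1}^1\sqrt{2W_\beta(u)}\,du,\qquad
\check\sigma(\kappa)=\sup_{\beta>0}\Big\{\Phi(\beta)-\frac\kappa\beta\Big\},
\end{equation}
with $\check\sigma(\infty)=\lim_{\kappa\to\infty}\check\sigma(\kappa)$.

\begin{theorem}\label{T:main}
Consider any 1D random checkerboard $(a,\theta)$.
\begin{itemize}
\item[(i)] For each bounded interval $I$ and each $\nu>0$ there is a $c>0$ such that
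\[
\P\{|\sigma_{\epsilon,\delta}(I)-\check\sigma(\kappa_\epsilon)|>\nu\}\le\delta^c\quad\text{whenever }\epsilon,\gamma\le c .
\]
\item[(ii)] On a single event of probability one, the following holds for every bounded open interval $I$ and every scaling $\epsilon\mapsto\delta(\epsilon)$ with $\gamma\to0$ and $\kappa_\epsilon\to\kappa\in[0,\infty]$. We have $\sigma_{\epsilon,\delta}(I)\to\check\sigma(\kappa)$, and $\mathscr F_{\epsilon,\delta}(\cdot\,;I)$ $\Gamma$-converges in $L^1(I;[-1,1])$ to the functional equal to $\check\sigma(\kappa)$ times the number of jumps on $BV(I;\{-1,1\})$ and to $\infty$ elsewhere.
\end{itemize}
\end{theorem}

The shape of $\check\sigma$ can be read off from \eqref{E:formula}. Let $m_*$ and $m^*$ be the essential infimum and supremum of the product $A\Theta$, and let $\sigma_*=\sigma_W\sqrt{m_*}$.

\begin{prop}\label{P:shape}
If $A\Theta$ is constant, then $\check\sigma\equiv\bar\sigma$. Otherwise, define $h_*$ by $\E[e^{h_*/A};A\Theta=m_*]=1$, with $h_*=\infty$ if $\P\{A\Theta=m_*\}=0$, and let
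\[
\kappa_c=h_*\int_{-1}^1\frac{du}{\sqrt{2m_*W(u)}}\in(0,\infty].
\]
Then $\check\sigma$ is convex, continuous on $[0,\infty]$, equal to $\bar\sigma$ at $0$, strictly decreasing on $[0,\kappa_c)$, and equal to $\sigma_*$ on $[\kappa_c,\infty]$.

For $0<\kappa<\kappa_c$, the supremum in \eqref{E:formula} is attained at a unique point $\beta(\kappa)$. With $\beta(0)=0$, the function $\beta(\cdot)$ is continuous and comparable to $\sqrt\kappa$ on compact subsets of $[0,\kappa_c)$.
\end{prop}

\begin{remark}
Thus there is a rare events regime if and only if $A\Theta$ is nonconstant. The proposition also shows that two statements in \cite{MW2} need an additional hypothesis. The limit $\sigma_W(\operatorname{ess\,inf}A\cdot\operatorname{ess\,inf}\Theta)^{1/2}$ of \cite[Proposition 1]{MW2} is correct exactly when the pair of infima lies in the support of $(A,\Theta)$, as it does if $A$ and $\Theta$ are independent. The eventual constancy of $\check\sigma$ in \cite[Remark 1]{MW2} requires $\int_{-1}^1W^{-1/2}<\infty$, which fails for $W(u)=(1-u^2)^2$.
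\end{remark}

The checkerboard structure is not essential for Theorem \ref{T:main}.

\begin{corollary}\label{C:range}
Let $(a,\theta)$ be any measurable $\Z$-stationary field on $\R$ with values in a compact subset of $(0,\infty)^2$ and a finite range of dependence. Then the limit
\[
\Lambda(p,q)=\lim_{L\to\infty}\frac1L\log\E\Big[\exp\int_0^L(pa^{-1}+q\theta)\,dy\Big]
\]
exists, and Theorem \ref{T:main} holds with $g$ defined by $\Lambda(g(s),-s)=0$.
\end{corollary}

\subsection{Fluctuations}
We return to the checkerboard and assume that
\begin{equation}\label{A:wells}
A\Theta\text{ is nonconstant},\qquad W\in C^2([-1,1]),\qquad W'(\pm1)=0<W''(\pm1).
\end{equation}
In this case $\kappa_c=\infty$.

\begin{theorem}\label{T:gumbel}
Assume \eqref{A:wells}, and let $\epsilon\mapsto\delta(\epsilon)$ satisfy $\kappa_\epsilon\to\kappa\in[0,\infty)$ and $\epsilon|\log\delta|\to0$. Let $\mathcal P$ be a Poisson process on $\R^2$ with intensity $\mathfrak c(\kappa)e^s\,dx\,ds$, where $\mathfrak c(\kappa)\in(0,\infty)$ is given by \eqref{E:constant} below. Then, in law and jointly for any finite family of bounded intervals,
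\[
X_\epsilon(I):=\frac{\beta(\kappa_\epsilon)}{\gamma}\big(\sigma_{\epsilon,\delta}(I)-\check\sigma(\kappa_\epsilon)\big)\ \longrightarrow\ X(I):=\min\{s\mid(x,s)\in\mathcal P,\ x\in I\}.
\]
In particular,
\[
\lim_{\epsilon\downarrow0}\P\{X_\epsilon(I)>s\}=\exp\big(-\mathfrak c(\kappa)|I|e^s\big)\quad\text{for each }s\in\R .
\]
Any measurably chosen zero of a minimizer is asymptotically uniform in $I$ and independent of $X_\epsilon(I)$.
\end{theorem}

Formula \eqref{E:formula}, evaluated at $\kappa_\epsilon$, is therefore accurate up to a random error of exact order $(\gamma/|\log\epsilon|)^{1/2}$. No further centering is needed, and no nonlattice condition is imposed on $(A,\Theta)$. The hypothesis $\epsilon|\log\delta|\to0$ excludes only exponentially small $\delta$, and it is necessary (Remark \ref{R:sharp}). We do not determine the fluctuations when $\kappa=\infty$.

To define the intensity, let $U_\beta$ be the optimal profile for $W_\beta$, that is, the inverse of $u\mapsto\int_0^u(2W_\beta)^{-1/2}$. Put $\beta_\circ=\beta(\kappa)$, $U_\circ=U_{\beta_\circ}$, and
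\begin{gather*}
w_\circ=W(U_\circ),\qquad\rho=-g''(\beta_\circ w_\circ),\qquad V_0=\int_\R\rho\,w_\circ^2,\qquad V_1=\int_\R\rho\,(w_\circ')^2,\\
G=\sqrt\rho\,W'(U_\circ),\qquad\mathcal L=-\partial_z^2+g'(\beta_\circ w_\circ)W''(U_\circ),\qquad T=\beta_\circ G\mathcal L^{-1}G,
\end{gather*}
with $T=0$ if $\kappa=0$. Let $\Pi$ be the projection in $L^2(\R)$ onto the orthogonal complement of $\sqrt\rho\,w_\circ$ and $\sqrt\rho\,w_\circ'$. Then
\begin{equation}\label{E:constant}
\mathfrak c(\kappa)=\frac1{2\pi\bar a}\sqrt{\frac{V_1}{V_0}}\ \det(1-\Pi T\Pi)^{-1/2}.
\end{equation}
At $\kappa=0$ this is the constant in Rice's formula for a smooth Gaussian process \cite{LLR}. For $\kappa>0$ the determinant accounts for the freedom of the interface to adapt its shape to the medium.

\subsection{Methods and Related Work}
The classical harmonic coordinate removes $a$ from the gradient term. The energy then becomes linear in a renewal-reward process. Equation \eqref{E:g} is familiar from the large deviations theory of such processes \cite{Chi,Tsirelson}. Large deviations for the linear equation $-(au')'=f$ were studied in \cite{BGL}. The reduction to finitely many profiles and the counting of disjoint windows in Section \ref{S:limit} are taken from \cite{MW2}; the resulting logarithmic scale is that of the Erd\H os--R\'enyi law \cite{ER}.

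Gumbel statistics for ground states of disordered systems are discussed in the physics literature, see \cite{BM}. Our proof of Theorem \ref{T:gumbel} combines exponential tilting with a local limit theorem. This idea goes back to Bahadur and Rao \cite{BR} and was developed for maxima of random fields in \cite{SY,NSY}. The determinant arises as in Bolthausen's Laplace method with a manifold of maxima \cite{Bolthausen}. We prove the required estimates directly, because we minimize over an infinite-dimensional set of profiles and need uniformity as $\kappa_\epsilon\to0$.

\section{The Medium in Harmonic Coordinates}

In this section we change variables, prove Proposition \ref{P:shape}, and estimate Laplace transforms of the new medium. We write $B=A^{-1}$, $M=A\Theta$, and $\la f,h\ra=\int_\R fh$. Positive constants $c,C$ may change from line to line and never depend on $\epsilon$ or $\delta$. Both $\epsilon$ and $\gamma$ are taken small.

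\subsection{The Change of Variables}
Let $x_0$ be an endpoint of a cell of the rescaled checkerboard, lying between one and two units to the left of the intervals under consideration. Number the cells to its right by $1,2,\dots$, and set
\[
z(x)=\frac1\epsilon\int_{x_0}^x\frac{dx'}{a(\delta^{-1}x')},\qquad z_k=\gamma(B_1+\dots+B_k).
\]
Let $m=M_k$ on $[z_{k-1},z_k)$ and $m=\bar m$ on $(-\infty,0)$. In the variable $z$, the energy of a competitor, extended by $\pm1$, is
\[
\cG_m(u)=\int_\R\Big(\frac12|u'|^2+mW(u)\Big)dz .
\]
Thus $\sigma_{\epsilon,\delta}(I)=\sigma_m(z(I))$, where $\sigma_m(J)$ is the minimum of $\cG_m$ over functions equal to $-1$ to the left of $J$ and to $1$ to its right. The length of $z(I)$ is comparable to $|I|/\epsilon$.

It follows that $\sigma_{\epsilon,\delta}(I)\ge\sigma_*$. If $M$ is constant, then $g(s)=\bar ms$, $\check\sigma\equiv\bar\sigma$, and $\sigma_{\epsilon,\delta}(I)\to\bar\sigma$ deterministically. \emph{From now on $M$ is nonconstant.}

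We also use the translation invariant energy
\begin{equation}\label{E:annealed}
\cA_\beta(u)=\int_\R\Big(\frac12|u'|^2+W_\beta(u)\Big)dz=\Phi(\beta)+\frac12\int_\R\Big(u'-\sqrt{2W_\beta(u)}\Big)^2dz,
\end{equation}
where the second equality holds when $u(\pm\infty)=\pm1$.

\subsection{Properties of $g$ and $\check\sigma$}
By the implicit function theorem, $g$ is real analytic. With $b(s)=\E[Be^{g(s)B-s\Theta}]$, differentiation of \eqref{E:g} gives
\[
g'(s)=\frac{\E[\Theta e^{g(s)B-s\Theta}]}{b(s)},\qquad g''(s)=-\frac{\E[(g'(s)B-\Theta)^2e^{g(s)B-s\Theta}]}{b(s)} .
\]
Hence $g(0)=0$, $g'(0)=\bar m$, $m_*\le g'\le m^*$, and $g''<0$. The function $h(s)=g(s)-sg'(s)$ is strictly increasing on $[0,\infty)$ and comparable to $s^2$ on bounded sets.

\begin{proof}[Proof of Proposition \ref{P:shape}]
The concave nondecreasing function $\tilde g(s)=g(s)-m_*s$ satisfies
\[
\E\big[\exp\big(B\{\tilde g(s)-s(M-m_*)\}\big)\big]=1 .
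\]
By Fatou's lemma, $\tilde g(s)/s\to0$ as $s\to\infty$, and hence $\tilde g'(s)\to0$. If $M$ has an atom at $m_*$, then $\tilde g$ is bounded. If $\tilde g$ is bounded, dominated convergence gives $\E[e^{\tilde g(\infty)B};M=m_*]=1$. So $\tilde g(\infty)=h_*$ in all cases. Concavity gives $\tilde g(s_0)-s_0\tilde g'(s)\le h(s)\le\tilde g(s)$ for $s_0,s\ge0$, whence $h(\infty)=h_*$.

As $\beta$ increases from $0$ to $\infty$, $W_\beta$ decreases from $\bar mW$ to $m_*W$, so $\Phi$ decreases from $\bar\sigma$ to $\sigma_*$. The function
\begin{equation}\label{E:H}
H(\beta):=-\beta^2\Phi'(\beta)=\int_{-1}^1\frac{h(\beta W)}{\sqrt{2W_\beta}}\,du=\int h(\beta W(U_\beta))\,dz
\end{equation}
is continuous, strictly increasing, and comparable to $\beta^2$ on bounded sets. By monotone convergence $H(\infty)=\kappa_c$.

The derivative of $\Phi(\beta)-\kappa/\beta$ is $(\kappa-H(\beta))/\beta^2$. For $0<\kappa<\kappa_c$ the unique maximizer is therefore $\beta(\kappa)=H^{-1}(\kappa)$, and $\check\sigma'(\kappa)=-1/\beta(\kappa)$. For $\kappa\ge\kappa_c$ the supremum is $\Phi(\infty)=\sigma_*$. As a supremum of decreasing affine functions, $\check\sigma$ is convex, nonincreasing and lower semicontinuous, hence continuous on $[0,\infty)$. Finally, $\sigma_*\le\check\sigma(H(\beta))\le\Phi(\beta)$ gives $\check\sigma(\infty)=\sigma_*$.
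\end{proof}

\subsection{Laplace Transforms}
For $y\ge0$, let $k(y)=\min\{k\mid z_k\ge y\}$. Denote by $\P_y$ and $\E_y$ conditioning on the cells up to this stopping time. These cells determine $m$ on $(-\infty,y)$, and $z_{k(y)}<y+1$.

Let $\osc_\gamma(f)$ be the supremum of $\sum_k\osc_{[z_{k-1},z_k)}f$ over all possible sequences $(z_k)$. It is at most the total variation $\TV(f)$. If $f$ is continuous with compact support, it is $o(1/\gamma)$, uniformly over translates of $f$.

\begin{lemma}\label{L:martingale}
Let $f$ be real and compactly supported, with $|f|\le C_0$. Suppose that $f$ vanishes on $(-\infty,y+1]$, or that $y=0$ and $f$ vanishes on $(-\infty,0)$. Then
\[
\Big|\log\E_y\big[e^{-\la m,f\ra/\gamma}\big]+\frac1\gamma\int g(f)\Big|\le C\osc_\gamma(f).
\]
\end{lemma}

\begin{proof}
By \eqref{E:g}, $L_k=\prod_{j\le k}\exp\{B_jg(f(z_{j-1}))-\Theta_jf(z_{j-1})\}$ is a martingale. It equals $1$ at $k(y)$ and is constant after a deterministic number of steps. The claim follows from the Riemann sum estimate
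\begin{equation}\label{E:riemann}
\Big|\log L_k-\frac1\gamma\int_0^{z_k}(g(f)-mf)\Big|\le C\osc_\gamma(f).\qedhere
\end{equation}
\end{proof}

Theorem \ref{T:gumbel} requires the following sharper version for complex test functions.

\begin{lemma}\label{L:transform}
For each $C_0$ there are $\eta,c,C>0$ with the following property. Let $f=f_1+if_2$ be Lipschitz, compactly supported, and zero on $(-\infty,y+1]$, with $\|f\|_\infty+\TV(f)\le C_0$. If $|f_2|\le\eta$ everywhere, then
\begin{equation}\label{E:transform-a}
\Big|\E_y\big[e^{-\la m,f\ra/\gamma}\big]-e^{-\int g(f)/\gamma}\Big|\le C\gamma\TV(f')\,e^{-\int g(f_1)/\gamma}.
\end{equation}
If $|f_2|\le\eta$ on $[y',\infty)$ for some $y'\ge y$, then
\begin{equation}\label{E:transform-b}
\Big|\E_y\big[e^{-\la m,f\ra/\gamma}\big]\Big|\le C\Big\{\exp\Big(-\frac c\gamma\int_{y'+1}^\infty f_2^2\Big)+\gamma\TV(f')\Big\}e^{-\int g(f_1)/\gamma}.
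\end{equation}
\end{lemma}

\begin{proof}
For small $\eta$, the functions $g$ and $b$ extend holomorphically to a neighborhood of $[-C_0,C_0]+i[-\eta,\eta]$. On this rectangle \eqref{E:g} holds, $\operatorname{Re}b\ge c$, and, since $g''<0$ on the real axis, $\operatorname{Re}g(s_1+is_2)\ge g(s_1)+cs_2^2$. For $k\ge k(y')$ define
\[
Y_k=\Big(\frac{b(0)}{b(f(z_k))}\Big)^{1/2}\exp\Big(-\frac1\gamma\int_0^{z_k}mf-\frac1\gamma\int_{z_k}^\infty g(f)\Big).
\]
For large $k$ this equals $e^{-\la m,f\ra/\gamma}$. If $L_k$ is the martingale associated with $f_1$, then \eqref{E:riemann} gives
\begin{equation}\label{E:Y}
|Y_k|\le CL_k\exp\Big(-\frac1\gamma\int g(f_1)-\frac c\gamma\int_{z_k}^\infty f_2^2\Big).
\end{equation}

We claim that $Y_k$ is almost a martingale. Put $s=f(z_k)$, $p=\gamma f'(z_k+)$, and
\[
J_k=[z_k,z_k+\gamma\operatorname{ess\,sup}B],\qquad r_k=\gamma\TV(f';J_k)+\gamma\int_{J_k}|f'|^2 .
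\]
For $z_k+\gamma x\in J_k$ we have $f(z_k+\gamma x)=s+px+O(r_k)$ and $|f(z_k+\gamma x)-s|^2\le Cr_k$. Writing $(B,\Theta)$ for the values in cell $k+1$, Taylor's theorem yields
\[
\frac{Y_{k+1}}{Y_k}=e^{g(s)B-s\Theta}\Big(1+\frac p2B\big(g'(s)B-\Theta\big)-\frac p2B\frac{b'(s)}{b(s)}\Big)+O(r_k).
\]
The two terms linear in $p$ cancel in expectation, by the definition of $b$. So the conditional mean of $Y_{k+1}-Y_k$ is $O(r_k|Y_k|)$.

The intervals $J_k$ have bounded overlap and $\int|f'|^2\le\|f\|_\infty\TV(f')$. Since $r_k$ depends only on the first $k$ cells,
\[
\E_y\sum_{k\ge k(y')}L_kr_k=\E_y\Big[L_\infty\sum_{k\ge k(y')}r_k\Big]\le C\gamma\TV(f').
\]
By \eqref{E:Y}, the difference between $\E_y[e^{-\la m,f\ra/\gamma}]$ and $\E_y[Y_{k(y')}]$ is therefore bounded by the right-hand side of \eqref{E:transform-a}. If $y'=y$, then $Y_{k(y)}=e^{-\int g(f)/\gamma}$, which proves \eqref{E:transform-a}. In general, \eqref{E:Y} and $\E_y[L_{k(y')}]=1$ give \eqref{E:transform-b}.
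\end{proof}

\section{The Limiting Surface Tension}\label{S:limit}

In this section we prove Theorem \ref{T:main} and Corollary \ref{C:range}. The potential $W$ is only assumed continuous.

\subsection{Reduction to Finitely Many Profiles}
Call $v\in H^1_{\rm loc}(\R;[-1,1])$ a \emph{profile} if $v=\sgn$ outside a compact set. For fixed $v$ and $s\in\R$, Lemma \ref{L:martingale} gives
\begin{equation}\label{E:cumulant}
\gamma\log\E_y\big[e^{-s\cG_m(v(\cdot-t))/\gamma}\big]\to-s\cA_s(v)\quad\text{as }\gamma\to0,
\end{equation}
uniformly over all $t,y$ such that $v(\cdot-t)=-1$ on $(-\infty,y+1]$.

\begin{lemma}\label{L:finite}
For each $\nu>0$ there is a finite set $\mathcal V$ of profiles such that, for every measurable $m:\R\to[m_*,m^*]$ and every interval $J$ with $|J|\ge2$,
\[
\min\{\cG_m(v(\cdot-j))\mid v\in\mathcal V,\ j\in\Z\cap J\}\le\sigma_m(J)+\nu .
\]
\end{lemma}

\begin{proof}
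A minimizer has energy at most $C$. Given $\eta>0$, take an interval on which it passes from $-1+\eta$ to $1-\eta$ while staying between these values. Its length is at most $C(\eta)$. Keep this piece and connect it linearly to $\pm1$ over two unit intervals. For small $\eta$ the result has energy at most $\sigma_m(J)+\nu/2$.

After translation by some $j\in\Z\cap J$, it belongs to the set of profiles with $\int|v'|^2\le C$ and $v=\sgn$ outside $[-r,r]$, where $r=r(\nu)$. This set is compact in the uniform norm. Cover it by finitely many closed subsets on each of which $m^*\|W(v)-W(\tilde v)\|_{L^1}\le\nu/2$. In each subset, select an element with the least Dirichlet integral.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of part (i)]
Since $[0,\infty]$ is compact and $\check\sigma$ is continuous, it suffices to fix $\kappa$ and bound $\P\{|\sigma_{\epsilon,\delta}(I)-\check\sigma(\kappa)|>4\nu\}$ for $\kappa_\epsilon$ in some neighborhood of $\kappa$. Note that $|\log\delta|=\kappa_\epsilon/\gamma+|\log\gamma|$. So when $\kappa<\infty$, a bound $e^{-c/\gamma}$ is enough.

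\textit{Step 1: Lower bound.} If $\kappa=\infty$, use $\sigma_{\epsilon,\delta}(I)\ge\sigma_*$. Otherwise, choose $\beta>0$ with $\Phi(\beta)-\kappa/\beta\ge\check\sigma(\kappa)-\nu$. Lemma \ref{L:finite}, Markov's inequality, \eqref{E:cumulant}, and $\cA_\beta\ge\Phi(\beta)$ give
\begin{align*}
\P\{\sigma_{\epsilon,\delta}(I)\le\check\sigma(\kappa)-4\nu\}
&\le\frac C\epsilon\exp\Big(-\frac\beta\gamma\big(\Phi(\beta)-\check\sigma(\kappa)+3\nu-o(1)\big)\Big)\\
&\le C\exp\Big(\frac{\kappa_\epsilon-\kappa-\beta\nu}\gamma\Big).
\end{align*}

\textit{Step 2: Upper bound.} For $\beta\ge0$, let $v$ agree with $U_\beta$ where $|U_\beta|\le1-\eta$, and connect it linearly to $\pm1$ over unit intervals. As $\eta\to0$ we have $\cA_\beta(v)\to\Phi(\beta)$ and, by \eqref{E:H}, $H_v:=\int h(\beta W(v))\to H(\beta)$.

If $\kappa=0$, take $\beta=0$. By \eqref{E:cumulant} with small negative $s$, a single translate of $v$ has energy at most $\bar\sigma+\nu$ with probability at least $1-e^{-c/\gamma}$.

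If $\kappa>0$, choose $\beta>0$ and $\kappa',\kappa''$ such that
\[
H(\beta)<\kappa'<\kappa''<\kappa,\qquad \Phi(\beta)-H(\beta)/\beta=\check\sigma(H(\beta))<\check\sigma(\kappa)+\nu .
\]
We apply the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}: if the scaled logarithmic moment generating functions converge on $\R$ to a finite differentiable function, then the large deviations principle holds with its Legendre transform as rate. The function $s\mapsto s\cA_s(v)$ in \eqref{E:cumulant} is smooth. Its derivative at $\beta$ is $\cA_\beta(v)-H_v/\beta$, and the rate at this value is $H_v$. Hence, for small $\eta$ and $\gamma$, and for $\kappa_\epsilon\ge\kappa''$,
\[
\P_y\{\cG_m(v(\cdot-t))\le\check\sigma(\kappa)+2\nu\}\ge e^{-\kappa'/\gamma}\ge\epsilon^{\kappa'/\kappa''},
\]
with the same uniformity as in \eqref{E:cumulant}.

The interval $z(I)$ accommodates $c/\epsilon$ translates whose transition regions are at distance at least $2$ from each other. Conditioning from left to right, the probability that all of them fail is at most $\exp(-c\epsilon^{\kappa'/\kappa''-1})$. This is less than $\delta$, because $\delta\ge\kappa''\epsilon/|\log\epsilon|$.
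\end{proof}

\begin{proof}[Proof of part (ii)]
Fix a rational $\eta>0$ and consider the pairs $\epsilon'=(1+\eta)^{-i}$, $\delta'=(1+\eta)^{-j}$ with $1\le i\le j$. The bounds in (i) are summable over these pairs. So, almost surely, $\sigma_{\epsilon',\delta'}(I')-\check\sigma(\kappa_{\epsilon'})\to0$ as $\epsilon'\to0$ and $\delta'/\epsilon'\to0$, for all rational $\eta$ and all intervals $I'$ with rational endpoints.

Given $(\epsilon,\delta)$, round both numbers to this grid. The surface tension $\sigma_{\epsilon,\delta}(I)$ is the minimum of $\int_{I/\delta}(\frac a{2\gamma}|u'|^2+\gamma\theta W(u))$, and it decreases when the interval grows. If $I^-\Subset I\Subset I^+$ and $\eta$ is small, it follows that
\[
(1+\eta)^{-2}\sigma_{\epsilon',\delta'}(I^+)\le\sigma_{\epsilon,\delta}(I)\le(1+\eta)^2\sigma_{\epsilon',\delta'}(I^-).
\]
Eventually $\kappa_{\epsilon'}/\kappa_\epsilon$ lies between $(1+\eta)^{-3}$ and $(1+\eta)^3$. Sending $\epsilon\to0$ and then $\eta\to0$ gives $\sigma_{\epsilon,\delta}(I)\to\check\sigma(\kappa)$. The same holds for transitions from $1$ to $-1$, since $W(-\,\cdot)$ has the same function $\check\sigma$.

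It remains to prove $\Gamma$-convergence. Let $u_\epsilon\to u$ in $L^1$ with bounded energy. Then $|u|=1$ a.e. Pass to a subsequence that realizes the lower limit of the energies and converges a.e. Take points of convergence $p_0<\dots<p_N$ at which $u$ alternates between $\pm1$. The restriction of $u_\epsilon$ to $[p_{i-1},p_i]$ can be connected linearly to $\pm1$ over intervals of length $\epsilon$ at cost $o(1)$. Its energy is therefore at least $\check\sigma(\kappa)-o(1)$. Summing over $i$ gives the lower bound. For a recovery sequence, insert minimizers in small intervals around the jumps and take a diagonal sequence.
\end{proof}

The same linear connection shows that the limit is unchanged if the boundary values merely converge to $\pm1$, as in \cite{MW2}.

\subsection{Media with a Finite Range of Dependence}

\begin{proof}[Proof of Corollary \ref{C:range}]
Let the integer $r$ exceed the range of dependence, and let $N>r$ be even. On each interval $[(k-\frac12)N,(k+\frac12)N)$, replace $a^{-1}$ and $\theta$ by their averages over its first $N-r$ units. This gives a checkerboard $(a_N,\theta_N)$ with cells of length $N$, and for every interval $J$,
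\begin{equation}\label{E:blocks}
\Big|\int_J(a^{-1}-a_N^{-1})\Big|+\Big|\int_J(\theta-\theta_N)\Big|\le C\Big(N+\frac{|J|}N\Big).
\end{equation}
The upper and lower limits in the definition of $\Lambda(p,q)$ are thus within $C(|p|+|q|)/N$ of the corresponding limit $\Lambda_N(p,q)$ for $(a_N,\theta_N)$. So $\Lambda$ exists.

Let $g_N$ and $\check\sigma_N$ be given by \eqref{E:g} and \eqref{E:formula} for the cell law of $(a_N,\theta_N)$. Then $\Lambda_N(g_N(Ns)/N,-s)=0$. Both $\Lambda$ and $\Lambda_N$ increase in $p$ with slope at least $c$, so $|g_N(Ns)/N-g(s)|\le C|s|/N$. Consequently $\check\sigma_N(N\kappa)\to\check\sigma(\kappa)$ uniformly in $\kappa$.

A profile $v$ centered at $x\in I$ has energy
\[
\frac12\int|v'|^2+\frac1\epsilon\int\theta(\delta^{-1}x')W\big(v(z(x')-z(x))\big)\,dx',
\]
where only $|x'-x|\le C\epsilon$ contributes. On this set, by \eqref{E:blocks}, passing to $(a_N,\theta_N)$ changes $z(x')-z(x)$ and the primitive of $\epsilon^{-1}\theta(\delta^{-1}\cdot)$ by $O(N\gamma+1/N)$. Since $W\circ v$ is uniformly continuous, the change in energy tends to zero with $N\gamma+1/N$, uniformly in $x$ and in the realization.

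Now apply Lemma \ref{L:finite} to both media. For $I^-\Subset I\Subset I^+$, large $N$, and then small $\epsilon,\gamma$, the surface tension $\sigma^N_{\epsilon,\delta}$ of $(a_N,\theta_N)$ satisfies
\[
\sigma^N_{\epsilon,\delta}(I^+)-2\nu\le\sigma_{\epsilon,\delta}(I)\le\sigma^N_{\epsilon,\delta}(I^-)+2\nu .
\]
Theorem \ref{T:main}(i) with cell size $N\delta$ gives (i) for $(a,\theta)$, and (ii) follows as before.
\end{proof}

\section{Fluctuations of the Surface Tension}

In this section we prove Theorem \ref{T:gumbel}. We assume \eqref{A:wells} and $\kappa_\epsilon\to\kappa<\infty$, and abbreviate
\[
\beta=\beta(\kappa_\epsilon),\quad U=U_\beta,\quad w=W(U),\quad n=\beta^2/\gamma,\quad\sigma^s=\check\sigma(\kappa_\epsilon)+s\gamma/\beta .
\]
By Proposition \ref{P:shape}, $\beta\to\beta_\circ$, the number $n$ is comparable to $|\log\epsilon|$, and
\begin{equation}\label{E:level}
\exp\Big(-\frac\beta\gamma\big(\Phi(\beta)-\sigma^s\big)\Big)=\epsilon e^s .
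\end{equation}
Since $\beta_\circ$ may be zero, no constant below depends on a lower bound for $\beta$.

\subsection{The Energy Landscape}
For a large constant $K$, let $\cK$ be the set of Lipschitz functions $v:\R\to[-1,1]$ with
\[
v(0)=0,\qquad|v-\sgn|+|v'|\le Ke^{-|z|/K}\ \text{a.e.},\qquad\TV(v')\le K .
\]
By Helly's theorem, $\cK$ is compact for the $H^1$ distance. We take $K$ so large that every $U_\beta$ satisfies these inequalities with the right-hand sides halved. This is possible because $m_*W\le W_\beta\le\bar mW$ and $|W_\beta'|\le\bar m|W'|$. The cost of an interface centered at $t$ is the continuous function
\[
E_m(t)=\min_{v\in\cK}\cG_m(v(\cdot-t)).
\]

\begin{lemma}\label{L:class}
If $K$ is large, the following holds for every measurable $m:\R\to[m_*,m^*]$ and every closed interval $J$ with $|J|\ge2$. If $u$ attains $\sigma_m(J)$ and $u(t)=0$, then $u(\cdot+t)\in\cK$, so that $E_m(t)\le\sigma_m(J)$. Conversely, $\sigma_m(J)\le E_m(t)+Ce^{-c\operatorname{dist}(t,\partial J)}$ for all $t\in J$.
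\end{lemma}

\begin{proof}
We first show that $u$ is nondecreasing. If not, choose $p_1<p_2$ maximizing $u(p_1)-u(p_2)>0$. Let $p_0$ be the last point before $p_1$ with $u=u(p_2)$, and $p_3$ the first point after $p_2$ with $u=u(p_1)$. On $[p_0,p_3]$ the function $u$ takes values in $[u(p_2),u(p_1)]$. A level minimizing $W$ over this range is visited both in $[p_0,p_1]$ and in $[p_2,p_3]$. Making $u$ constant between these visits strictly lowers the energy, a contradiction.

Let $e(z)$ be the energy of $u$ on $[z,\infty)$. For $t\le z\le\sup J-1$, comparison with a linear interpolation gives
\[
e(z)\le C(1-u(z))^2\le CW(u(z))\le-Ce'(z).
\]
Also $e(z)\ge\int_{u(z)}^1\sqrt{2m_*W}\ge c(1-u(z))^2$ for $z\ge t$. So $1-u$ decays exponentially to the right of $t$, and likewise $1+u$ to the left. Inside $J$ we have $u''=mW'(u)$, since the constraint $|u|\le1$ is inactive by truncation. This gives exponential bounds on $u''$ and then on $u'$, including its jumps at $\partial J$.

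The last assertion follows by cutting off an element of $\cK$ near $\partial J$.
\end{proof}

A \emph{block} is a closed interval $J\subseteq[n+2,\infty)$ with $n\le|J|\le n^2$. Given a block, fix a cutoff $0\le\chi\le1$ with $\|\chi\|_{C^2}\le C$ that equals $1$ within distance $n$ of $J$ and $0$ beyond distance $n+1$. Set
\[
m_J=\bar m+\chi(m-\bar m),
\]
and write $\P_J,\E_J$ for $\P_y,\E_y$ with $y=\inf J-n-2$. The main step is the following exact tail estimate.

\begin{prop}\label{P:block}
For each $s\in\R$, uniformly over blocks $J$ and over the conditioning,
\[
\P_J\Big\{\min_JE_{m_J}\le\sigma^s\Big\}=(1+o(1))\,\bar a\,\mathfrak c(\kappa)\,e^s\,\epsilon|J| .
\]
\end{prop}

Here is the idea of the proof. A cheap interface appears at the origin when the medium is within $O(\sqrt\gamma)$, in a weak sense, of $g'(\beta w)$. The energy of the fixed function $U$ is below $\sigma^s$ with probability of order $\epsilon e^sn^{-1/2}$. On this event the center of the best interface is located to within $O(n^{-1/2})$. There are thus about $\sqrt n$ distinct chances per unit length, and the two powers of $n$ cancel.

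Until the end of Section \ref{S:block} we fix a block and translate coordinates so that a chosen point of $J$ is the origin. All estimates are uniform in these choices. All limits hold along arbitrary sequences of blocks, origins, and conditionings. We write $\cG=\cG_{m_J}$ and $E=E_{m_J}$.

\subsection{Deterministic Estimates}
We measure the medium in a weak norm. Let $(e_\alpha)$ be an orthonormal basis of $L^2(\R)$ made of compactly supported $C^2$ wavelets \cite{Daubechies}. It consists of the integer translates of a scaling function and of the functions $2^{j/2}\Psi(2^j\cdot-k)$, $j\ge0$, $k\in\Z$, where $\int\Psi=0$. Let $\ell_\alpha=2^{-j}$ and $y_\alpha=k2^{-j}$ be the scale and position of $e_\alpha$, with $j=0$ for the scaling functions. Write $f_\alpha=\la f,e_\alpha\ra$ and $\omega_\alpha=\ell_\alpha^{-1/8}\log(e+|y_\alpha|)$, and set
\[
\|\xi\|=\sup_\alpha\frac{|\xi_\alpha|}{\omega_\alpha},\qquad\|f\|_*=\sum_\alpha\omega_\alpha|f_\alpha|,\qquad[f]=\int\log^2(e+|z|)\,(|f|+|f'|)\,dz .
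\]
Let $\X$ be the separable Banach space of sequences with $\xi_\alpha/\omega_\alpha\to0$, with norm $\|\cdot\|$. It contains the bounded functions, since $|\xi_\alpha|\le C\ell_\alpha^{1/2}\|\xi\|_\infty$. Moreover $|f_\alpha|\le C\ell_\alpha^{1/2}\int_{|z-y_\alpha|\le C\ell_\alpha}(|f|+|f'|)$. Hence
\begin{equation}\label{E:norms}
|\la\xi,f\ra|\le\|\xi\|\|f\|_*,\qquad\sum_\alpha\omega_\alpha^2|f_\alpha|\le C[f],\qquad\sum_\alpha\ell_\alpha^{-1}e^{-c\omega_\alpha^2}<\infty\ \text{ for all }c>0 .
\end{equation}
In particular, sets bounded in $[\,\cdot\,]$ are precompact in $\|\cdot\|_*$.

For $v\in\cK$ and $t\in\R$ we use the notation
\[
u=v(\cdot-t),\quad\phi=v-U,\quad\Delta=W(u)-w,\quad\xi^u=m_J-g'(\beta W(u)),\quad\xi=\xi^U .
\]
If $|t|\le1$, then $|\Delta|+|\Delta'|\le Ce^{-|z|/K}(|u-U|+|u'-U'|)$. Therefore
\begin{equation}\label{E:lipschitz}
[\Delta]\le C(\|\phi\|_{H^1}+|t|),\qquad\|\xi^u-\xi\|\le C\beta(\|\phi\|_{H^1}+|t|)\qquad\text{for }|t|\le1.
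\end{equation}
For every $t$, Taylor's formula for $g$ gives the exact identity
\begin{equation}\label{E:identity}
\cG(u)-\cG(U)=\cA_\beta(v)-\Phi(\beta)+\la\xi,\Delta\ra+\beta\int_\R\Delta^2\int_0^1(1-p)\,|g''(\beta w+p\beta\Delta)|\,dp\,dz .
\end{equation}

The second variation of $\cA_{\beta_\circ}$ at $U_\circ$ is
\[
Q(\varphi)=\int\big(|\varphi'|^2+W_{\beta_\circ}''(U_\circ)\varphi^2\big)=\int\Big(\varphi'-\frac{U_\circ''}{U_\circ'}\varphi\Big)^2 .
\]
It is nonnegative on $H^1(\R)$ and vanishes only on multiples of $U_\circ'$. Since $W''_{\beta_\circ}(\pm1)>0$, it is a compact perturbation of a coercive form. It is therefore coercive on $\mathcal H=\{\varphi\in H^1(\R)\mid\varphi(0)=0\}$. By the continuity of $W_\beta''$ in both variables,
\begin{equation}\label{E:taylor}
\cA_\beta(U+\phi)-\Phi(\beta)=\tfrac12Q(\phi)+o(\|\phi\|_{H^1}^2)\quad\text{as }\epsilon\to0,\ \|\phi\|_{H^1}\to0 .
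\end{equation}

\begin{lemma}\label{L:coercive}
For small $\epsilon$ and all $v\in\cK$, we have $\cA_\beta(v)-\Phi(\beta)\ge c\|\phi\|_{H^1}^2$. If $|t|\le1$ and $v$ attains $E(t)$, then $\|\phi\|_{H^1}\le C(\|\xi\|+\beta|t|)$.
\end{lemma}

\begin{proof}
Suppose that $(\cA_\beta(v)-\Phi(\beta))/\|\phi\|_{H^1}^2\to0$ along a sequence with $\epsilon\to0$. Any limit point of $v$ in $\cK$ has $\cA_{\beta_\circ}=\Phi(\beta_\circ)$, and so equals $U_\circ$ by \eqref{E:annealed}. Thus $\phi\to0$, and \eqref{E:taylor} contradicts the coercivity of $Q$ on $\mathcal H$.

For the second claim, use \eqref{E:identity} with $U(\cdot-t)$ in place of $U$. Its left-hand side is nonpositive, so $c\|\phi\|_{H^1}^2\le C\|\xi^{U(\cdot-t)}\|\,\|\phi\|_{H^1}$. Now apply \eqref{E:lipschitz}.
\end{proof}

Next we compute the gain from optimizing the shape and the position of the interface. For $\zeta\in\X$ define
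\begin{equation}\label{E:D}
D(\zeta)=-\min_{\varphi\in\mathcal H,\ \tau\in\R}\Big\{\frac{\beta_\circ}2Q(\varphi)+\la\zeta,d\ra+\frac12\int\rho\,d^2\Big\},\quad d=W'(U_\circ)(\beta_\circ\varphi-\tau U_\circ').
\end{equation}
If $\beta_\circ>0$, the functional is continuous, coercive and strictly convex. If $\beta_\circ=0$, it is a strictly convex parabola in $\tau$ alone. In both cases the minimizing $\tau=\tau(\zeta)$ is unique. Let $t_*$ be the leftmost minimizer of $E$ on $J$, and put
\[
D_\epsilon=\frac\beta\gamma\big(\cG(U)-E(t_*)\big)\ge0,\qquad\tau_\epsilon=\sqrt n\,t_* .
\]

\begin{lemma}\label{L:expansion}
Suppose that $[-1,1]\subseteq J$. If $\|\xi\|\le R\sqrt\gamma$ and $\epsilon$ is small depending on $R$, then $D_\epsilon\le C(R)$. Along any sequence of realizations with $\gamma^{-1/2}\xi\to\zeta$ in $\X$, we have $D_\epsilon\to D(\zeta)$ and $\tau_\epsilon\to\tau(\zeta)$.
\end{lemma}

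\begin{proof}
Let $t=t_*$ and let $v$ attain $E(t)$. Constants may depend on $R$. By \eqref{E:identity} and Lemma \ref{L:coercive},
\begin{equation}\label{E:apriori}
\|\phi\|_{H^1}^2+\beta\|\Delta\|_{L^2}^2+\frac\gamma\beta D_\epsilon\le C\sqrt\gamma\,[\Delta]=C\beta n^{-1/2}[\Delta].
\end{equation}
Since $|t|\le n^2$, we have $[\Delta]\le C\log^2n$. So $\|\phi\|_{H^1}$ and $\|\Delta\|_{L^2}$ tend to zero. Moreover
\[
\|\Delta\|_{L^2}\ge\|w(\cdot-t)-w\|_{L^2}-C\|\phi\|_{L^2}\ge c\min\{|t|,1\}-C\|\phi\|_{L^2},
\]
so $t\to0$. With $p=\|\phi\|_{H^1}+|t|$, this bound, \eqref{E:apriori} and \eqref{E:lipschitz} give $\beta p^2\le C\beta n^{-1/2}p$. Thus $p\le Cn^{-1/2}$ and $D_\epsilon\le C$. Lemma \ref{L:coercive} then gives $\|\phi\|_{H^1}\le C\sqrt\gamma$.

Along a subsequence, $\sqrt n\,t\to\tau$ and $\gamma^{-1/2}\phi\rightharpoonup\varphi$ in $\mathcal H$. The functions $\sqrt n\,\Delta$ converge pointwise to $d$, are dominated by $Ce^{-|z|/K}$, and are bounded in $[\,\cdot\,]$. So they converge in $L^2$ and in $\|\cdot\|_*$. Multiply \eqref{E:identity} by $\beta/\gamma$ and use \eqref{E:taylor} and the weak lower semicontinuity of $Q$. This shows that $\liminf(-D_\epsilon)$ is at least the value of the functional in \eqref{E:D} at $(\varphi,\tau)$.

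Conversely, let $\tilde\varphi\in\mathcal H\cap C_c^\infty$ and $\tilde\tau\in\R$. For small $\epsilon$ we have $U+\sqrt\gamma\,\tilde\varphi\in\cK$ and $\tilde\tau/\sqrt n\in J$. The same computation shows that $\limsup(-D_\epsilon)$ is at most the value at $(\tilde\varphi,\tilde\tau)$. By density, $(\varphi,\tau)$ is a minimizer, and both limits follow.
\end{proof}

\subsection{The Tilted Medium}
The natural change of measure associated with $u$ has the approximate density
\[
Z_u=\exp\Big(\frac\beta\gamma\big(\cA_\beta(u)-\cG(u)\big)\Big)=\exp\Big(\frac1\gamma\int g(\beta W(u))-\frac1\gamma\la m_J,\beta W(u)\ra\Big).
\]
We have $\la m_J,f\ra=\la m,\chi f\ra+\bar m\int(1-\chi)f$. For real $f_1$, concavity gives
\begin{equation}\label{E:cutoff}
g(\chi f_1)+\bar m(1-\chi)f_1\ge g(f_1).
\end{equation}
Hence \eqref{E:transform-b} holds with $m_J$ in place of $m$ for exponentially decaying $f$, provided that $f$ is replaced by $\chi f$ inside the braces.

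\begin{lemma}\label{L:tails}
Let $u=v(\cdot-t)$ with $v\in\cK$ and $|t|\le1$. For all $\sigma\in\R$, $r\ge0$, and $\alpha$,
\begin{align}
\E_J\big[Z_u;\ \sigma-\gamma/\beta\le\cG(u)\le\sigma,\ |\xi^u_\alpha|\ge r\big]&\le Cn^{-1/2}\ell_\alpha^{-1}e^{-cr^2/\gamma},\label{E:window}\\
\P_J\{\cG(u)\le\sigma,\ \|\xi^u\|\ge r\}&\le Cn^{-1/2}\exp\Big(-\frac\beta\gamma\big(\cA_\beta(u)-\sigma\big)-\frac{cr^2}\gamma\Big).\label{E:one-profile}
\end{align}
\end{lemma}

\begin{proof}
The event in \eqref{E:window} is empty unless $r\le C\ell_\alpha^{1/2}$, so assume this. Let $\lambda=\pm c_1r$ with $c_1\le1$, and take $f_1=\beta W(u)-\lambda e_\alpha$ and $f_2=p\beta W(u)$, where $|p|\le p_0$ and $p_0$ is a small constant. Then
\[
\|\chi f\|_\infty+\TV(\chi f)\le C,\qquad\TV((\chi f)')\le C\ell_\alpha^{-1},\qquad\int\chi^2f_2^2\ge cp^2\beta^2 .
\]
Also $\int g(f_1)\ge\int g(\beta W(u))-\lambda\la g'(\beta W(u)),e_\alpha\ra-C\lambda^2$. So \eqref{E:transform-b} gives
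\[
\Big|\E_J\big[Z_u\,e^{\lambda\xi^u_\alpha/\gamma}\,e^{-ip\beta\cG(u)/\gamma}\big]\Big|\le Ce^{C\lambda^2/\gamma}\big(e^{-cnp^2}+\gamma\ell_\alpha^{-1}\big).
\]
Testing against a Fej\'er kernel shows that a finite positive measure $\mu$ gives any unit interval mass at most $C\int_{-p_0}^{p_0}|\hat\mu|$ (Esseen's inequality). Since $\gamma\le Cn^{-1/2}$, we obtain
\[
\E_J\big[Z_ue^{\lambda\xi_\alpha^u/\gamma};\ \sigma-\gamma/\beta\le\cG(u)\le\sigma\big]\le Cn^{-1/2}\ell_\alpha^{-1}e^{C\lambda^2/\gamma}.
\]
Markov's inequality with small $c_1$ proves \eqref{E:window}.

If $r\ge\sqrt\gamma$, apply \eqref{E:window} with $r\omega_\alpha$ and sum over $\alpha$ using \eqref{E:norms}. If $r<\sqrt\gamma$, use it with $r=0$ and $\ell_\alpha=1$. In both cases we get the bound $Cn^{-1/2}e^{-cr^2/\gamma}$ with the event $\{\|\xi^u\|\ge r\}$ in place of $\{|\xi_\alpha^u|\ge r\}$. Dividing by $Z_u$ and summing the geometric series over consecutive windows below $\sigma$ gives \eqref{E:one-profile}.
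\end{proof}

The next lemma upgrades \eqref{E:one-profile} from a single profile to the minimum over all profiles, losing only a constant factor.

\begin{lemma}\label{L:domination}
For $R=0$ and for all $R\ge1$,
\[
\P_J\Big\{\min_{0\le t\le n^{-1/2}}E(t)\le\sigma^s,\ \|\xi\|\ge R\sqrt\gamma\Big\}\le C\epsilon e^sn^{-1/2}e^{-cR^2}.
\]
\end{lemma}

\begin{proof}
We estimate the part of the event on which $r\le\|\xi\|\le2r$, for a given $r\ge\sqrt\gamma$. By Lemma \ref{L:coercive} and $\beta n^{-1/2}=\sqrt\gamma$, the minimum is then attained in the deterministic compact set
\[
\mathcal U=\{v(\cdot-t)\mid v\in\cK,\ \|v-U\|_{H^1}\le Cr,\ 0\le t\le n^{-1/2}\}.
\]
On $\mathcal U$ we have $[\Delta]\le Cr/\beta$, by \eqref{E:lipschitz}. Fix $\eta>0$. By precompactness, $\mathcal U$ is covered by $N(\eta)$ closed subsets on each of which $\|W(u)-W(\tilde u)\|_*\le\eta r/\beta$. The number $N(\eta)$ is independent of $r$ and $\epsilon$.

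In the $i$-th subset choose $u_i=(U+\phi_i)(\cdot-t_i)$ minimizing the deterministic energy $\cG_{g'(\beta w)}$. Since $\cG(u)=\cG_{g'(\beta w)}(u)+\la\xi,W(u)\ra$, on our event there is an $i$ with
\[
\cG(u_i)\le\sigma^s+\frac{2\eta r^2}\beta,\qquad\|\xi^{u_i}\|\ge r_i:=\big(r-C\beta\|\phi_i\|_{H^1}-C\sqrt\gamma\big)_+ .
\]
By \eqref{E:one-profile}, Lemma \ref{L:coercive} and \eqref{E:level}, this has probability at most
\[
C\epsilon e^sn^{-1/2}\exp\Big(\frac1\gamma\big(2\eta r^2-c\beta\|\phi_i\|_{H^1}^2-cr_i^2\big)\Big).
\]
As $\beta$ is bounded, $r^2\le C(r_i^2+\beta\|\phi_i\|_{H^1}^2+\gamma)$. For a small fixed $\eta$, the sum over $i$ is therefore at most $C\epsilon e^sn^{-1/2}e^{-cr^2/\gamma}$.

Summing over $r=2^jR\sqrt\gamma$, $j\ge0$, proves the claim for $R\ge1$. The remaining event $\{\|\xi\|\le\sqrt\gamma\}$ is treated in the same way, with $r=\sqrt\gamma$ and $r_i=0$.
\end{proof}

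We turn to the local limit theorem. By \eqref{E:H}, $\cG_{g'(\beta w)}(U)=\Phi(\beta)-H(\beta)/\beta=\check\sigma(\kappa_\epsilon)$. Thus
\begin{equation}\label{E:S}
S:=\frac\beta\gamma\la\xi,w\ra=\frac\beta\gamma\big(\cG(U)-\check\sigma(\kappa_\epsilon)\big),\qquad\epsilon Z_Ue^S=1 .
\end{equation}
Let $\mathsf N$ be white noise on the orthogonal complement of $\sqrt\rho\,w_\circ$ in $L^2(\R)$. Let $\mathcal N$ be the law of $\sqrt\rho\,\mathsf N$, which is a measure on $\X$ by \eqref{E:norms} and the Borel--Cantelli lemma. Define measures on $\R\times\X$ by
\[
\mu_\epsilon=\sqrt n\,\E_J\big[Z_U;\ (S,\gamma^{-1/2}\xi)\in\cdot\,\big],\qquad\mu=\frac{dS}{\sqrt{2\pi V_0}}\otimes\mathcal N .
\]
Following the classical device in \cite[Chapter 10]{Breiman}, we use a weight that is strictly positive and has a continuous, compactly supported Fourier transform, namely $\Upsilon(S)=S^{-2}(2-\cos S-\cos\sqrt2S)$.

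\begin{lemma}\label{L:local}
The finite measures $\Upsilon\mu_\epsilon$ converge weakly to $\Upsilon\mu$ on $\R\times\X$.
\end{lemma}

\begin{proof}
Let $\psi$ be a finite real linear combination of the $e_\alpha$, and set
\[
F(p)=\E_J\big[Z_U\exp\big(-ipS-i\gamma^{-1/2}\la\xi,\psi\ra\big)\big].
\]
This corresponds to the test function with $f_1=\beta w$ and $f_2=p\beta w+\sqrt\gamma\,\psi$. Let $p$ range over a fixed bounded set. Since $w$ decays at infinity, there is a fixed $y'$ such that $\psi=0$ and $|f_2|\le\eta$ on $[y',\infty)$. Since $w\ge c$ on $[y'+1,y'+2]$, estimate \eqref{E:transform-b} gives
\begin{equation}\label{E:F}
|F(p)|\le C(e^{-cnp^2}+\gamma).
\end{equation}

If $p$ is replaced by $p/\sqrt n$, then $f_2=\sqrt\gamma(pw+\psi)$. By \eqref{E:transform-a} and \eqref{E:cutoff},
\[
F(p/\sqrt n)=\exp\Big(\frac1\gamma\int\big\{g(f_1)+ig'(f_1)f_2-g(\chi f)-\bar m(1-\chi)f\big\}\Big)+O(\gamma).
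\]
Where $\chi=1$, the integrand is $\frac12g''(f_1)f_2^2+O(|f_2|^3)$. Elsewhere $|z|\ge n$ and the integrand is $O(|f|^2)$, which contributes $O(ne^{-cn})$ to the exponent. Hence $F(p/\sqrt n)\to\exp(-\frac12\int\rho(pw_\circ+\psi)^2)$.

Write $\Upsilon(S)=\int\hat\Upsilon(p)e^{-ipS}dp$. By \eqref{E:F}, $\gamma\sqrt n\to0$, and dominated convergence, for every $q\in\R$,
\begin{align*}
\int e^{-iqS-i\la\zeta,\psi\ra}\,\Upsilon\,d\mu_\epsilon&=\sqrt n\int\hat\Upsilon(p-q)F(p)\,dp\\
&\to\hat\Upsilon(-q)\sqrt{\frac{2\pi}{V_0}}\exp\Big(-\frac12\min_p\int\rho(pw_\circ+\psi)^2\Big).
\end{align*}
The limit is the Fourier transform of $\Upsilon\mu$. So the finite-dimensional marginals converge, by L\'evy's continuity theorem.

For tightness, let $\mathcal I$ be a finite set of indices and let $\nu>0$. By \eqref{E:window} and $\Upsilon\le C(1+S^2)^{-1}$,
\[
(\Upsilon\mu_\epsilon)\Big\{\sup_{\alpha\notin\mathcal I}|\zeta_\alpha|/\omega_\alpha>\nu\Big\}\le C\sum_{\alpha\notin\mathcal I}\ell_\alpha^{-1}e^{-c\nu^2\omega_\alpha^2}.
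\]
By \eqref{E:norms}, this tends to zero as $\mathcal I$ exhausts the index set, uniformly in $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{P:block}}\label{S:block}

\begin{proof}
\textit{Step 1: Reduction to one short interval.} Divide $J$ into intervals of length $n^{-1/2}$, the last possibly shorter, and decompose the event according to the interval containing $t_*$. By Lemma \ref{L:domination} with $R=0$, the intervals within distance $2$ of $\partial J$ contribute $O(\epsilon)=o(\epsilon|J|)$. It suffices to prove that, when $[-1,1]\subseteq J$,
\begin{equation}\label{E:goal}
\frac{\sqrt n}\epsilon\,\P_J\{E(t_*)\le\sigma^s,\ 0\le\tau_\epsilon<1\}\to\bar a\,\mathfrak c(\kappa)e^s .
\end{equation}

\textit{Step 2: Diagonalizing the limit problem.} Let $\psi_1=\sqrt\rho\,w_\circ'/\sqrt{V_1}$. This unit vector is orthogonal to $\sqrt\rho\,w_\circ$, because $\rho w_\circ w_\circ'$ is the derivative of a function of $w_\circ$. So $\mathsf N=N_1\psi_1+\Pi\mathsf N$, where $N_1$ is a standard Gaussian independent of $\Pi\mathsf N$. We claim that, for $\zeta=\sqrt\rho\,\mathsf N$,
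\begin{equation}\label{E:diagonal}
D(\zeta)=\tfrac12N_1^2+\tfrac12\la\Pi\mathsf N,T\Pi\mathsf N\ra,\qquad\tau(\zeta)=\frac{N_1}{\sqrt{V_1}}+\tau(\sqrt\rho\,\Pi\mathsf N),
\end{equation}
and that $\Pi T\Pi$ is nonnegative, of trace class, and of norm less than one. If $\beta_\circ=0$, this is immediate from \eqref{E:D}.

Let $\beta_\circ>0$. Since $W_\beta''=g'(\beta W)W''+\beta g''(\beta W)(W')^2$, we have
\[
\la\psi,\mathcal L\psi\ra=Q(\psi)+\beta_\circ\|G\psi\|_{L^2}^2 .
\]
This form is positive definite because $GU_\circ'\not\equiv0$, and hence coercive on $H^1$ by the argument used for $Q$. Since $G\in L^2$, the operator $T$ is nonnegative and of trace class.

Substitute $\psi=\beta_\circ\varphi-\tau U_\circ'$, which ranges over all of $H^1$. The functional in \eqref{E:D} becomes $\frac1{2\beta_\circ}\la\psi,\mathcal L\psi\ra+\la\mathsf N,G\psi\ra$. Its minimizer is $\psi=-\beta_\circ\mathcal L^{-1}G\mathsf N$, so $D=\frac12\la\mathsf N,T\mathsf N\ra$ and $\tau=-\psi(0)/U_\circ'(0)$. From $\mathcal LU_\circ'=\beta_\circ G^2U_\circ'$ we get $\beta_\circ\mathcal L^{-1}G\psi_1=U_\circ'/\sqrt{V_1}$ and $T\psi_1=\psi_1$. This proves \eqref{E:diagonal}.

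Finally, if $Tf=\lambda f$ with $\lambda>0$, then $\psi=\mathcal L^{-1}Gf$ satisfies $Q(\psi)=\beta_\circ(\lambda^{-1}-1)\|G\psi\|_{L^2}^2$. So $\lambda\le1$, with equality only if $f$ is a multiple of $\psi_1$. The claim follows.

\textit{Step 3: Passing to the limit.} By \eqref{E:S}, the left-hand side of \eqref{E:goal} equals
\[
\int e^S\,\mathbf 1\{S\le s+D_\epsilon,\ 0\le\tau_\epsilon<1\}\,d\mu_\epsilon .
\]
The region $\{\|\zeta\|>R\}$ contributes $O(e^{-cR^2})$, by Lemma \ref{L:domination}. The region $\{S<-R\}$ contributes $O(e^{-R})$, by \eqref{E:window} with $r=0$.

On the remaining set, Lemma \ref{L:expansion} shows that the integrand is bounded by $C(R)\Upsilon(S)$. It also shows that the integrand converges along convergent sequences of realizations, unless the limit lies in
\[
\{S=s+D\}\cup\{S=-R\}\cup\{\tau\in\{0,1\}\}\cup\{\|\zeta\|=R\}.
\]
By \eqref{E:diagonal}, this set is $\mu$-null for all but countably many $R$. We may therefore pass to the limit using Lemma \ref{L:local} and Skorokhod's representation theorem, and then send $R\to\infty$. After integrating in $S$, the limit is
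\[
\frac{e^s}{\sqrt{2\pi V_0}}\int e^{D(\zeta)}\,\mathbf 1\{0\le\tau(\zeta)<1\}\,d\mathcal N .
\]
By \eqref{E:diagonal}, the factor $e^{N_1^2/2}$ cancels the Gaussian density of $N_1$, and integration in $N_1$ gives $\sqrt{V_1/2\pi}$. Integration in $\Pi\mathsf N$ gives $\det(1-\Pi T\Pi)^{-1/2}$. This proves \eqref{E:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T:gumbel}}
We return to the original coordinate $z$ and assemble the blocks.

\begin{proof}
\textit{Step 1: Removing the cutoff.} Apply Lemma \ref{L:martingale} with $y=0$ and $f=\pm c_1re_\alpha\mathbf 1_{[0,\infty)}$, where $r\le C\ell_\alpha^{1/2}$. As in Lemma \ref{L:tails}, we obtain $\P\{|(m-\bar m)_\alpha|\ge r\}\le Ce^{-cr^2/\gamma}$ for all $r\geq0$. By \eqref{E:norms}, the variables $\gamma^{-1/2}\|m-\bar m\|$ are tight. For every block $J\subseteq[0,C/\epsilon]$ and every $t\in J$,
\begin{align*}
|E_m(t)-E_{m_J}(t)|&\le C\|m-\bar m\|\sup_{v\in\cK}\big[(1-\chi)W(v(\cdot-t))\big]\\
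&\le C\|m-\bar m\|\,|\log\epsilon|^2e^{-cn}.
\end{align*}
Since $\gamma/\beta=\sqrt{\gamma/n}$, this is $o(\gamma/\beta)$ in probability, simultaneously for all such $J$ and $t$.

\textit{Step 2: The Poisson limit.} For a closed interval $I$ write $\hat I=(I-x_0)/(\bar a\epsilon)$. Let $I_1,\dots,I_N$ have disjoint interiors, and let $s_1,\dots,s_N\in\R$. Tile each $\hat I_j$ by alternating short blocks, of length $3n$, and long blocks, of length between $n^2/2$ and $n^2$, with short blocks at both ends. Call a block $J\subseteq\hat I_j$ \emph{low} if $\min_JE_{m_J}\le\sigma^{s_j}$.

By Proposition \ref{P:block}, the probability that some short block is low is $O(1/n)$. For a long block $J$, the conditioning in $\P_J$ determines which of the earlier long blocks are low. So successive conditioning and $\epsilon n^2\to0$ show that the probability that no block is low tends to $\exp(-\mathfrak c(\kappa)\sum_j|I_j|e^{s_j})$. This limit is continuous in the $s_j$, so Step 1 gives
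\[
\P\Big\{\min_{\hat I_j}E_m>\sigma^{s_j}\text{ for all }j\Big\}\to\exp\Big(-\mathfrak c(\kappa)\sum_j|I_j|e^{s_j}\Big).
\]
Overlapping intervals are handled by subdivision. Thus the variables $\frac\beta\gamma(\min_{\hat I}E_m-\check\sigma(\kappa_\epsilon))$ converge jointly in law to $X(I)$.

\textit{Step 3: Boundary conditions.} Let $I^-\Subset I\Subset I^+$. By the law of large numbers, $\epsilon z(x)-(x-x_0)/\bar a\to0$ in probability for each $x$. By Lemma \ref{L:class}, with probability tending to one,
\[
\min_{\hat I^+}E_m\le\min_{z(I)}E_m\le\sigma_{\epsilon,\delta}(I)\le\min_{\hat I^-}E_m+Ce^{-c/\epsilon}.
\]
The hypothesis $\epsilon|\log\delta|\to0$ gives $e^{-c/\epsilon}=o(\gamma/\beta)$. Moreover $\P\{X(I^+)\ne X(I^-)\}\to0$ as $I^\pm\to I$. Hence $X_\epsilon(I)$ and $X_\epsilon'(I):=\frac\beta\gamma(\min_{z(I)}E_m-\check\sigma(\kappa_\epsilon))$ converge jointly to the same limit $X(I)$, for any finite family of intervals.

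\textit{Step 4: The position of the interface.} Partition $I$ into intervals $I_1,\dots,I_N$. If a minimizer vanishes in $I_j$, then $X'_\epsilon(I_j)\le X_\epsilon(I)$ by Lemma \ref{L:class}. In the limit, almost surely exactly one index satisfies $X(I_j)\le X(I)$. It equals $j$ with probability $|I_j|/|I|$, independently of $X(I)$. This proves the last assertion.
\end{proof}

\begin{remark}\label{R:sharp}
The hypothesis $\epsilon|\log\delta|\to0$ cannot be weakened. Suppose that $\epsilon|\log\delta|\ge c_0>0$ along a sequence. Let $u$ attain $\sigma_m(z(I))$ and put $f=u'-\sqrt{2\bar mW(u)}$. Then $(1+u)'\le C(1+u)+|f|$, so Gr\"onwall's inequality gives $\|f\|_{L^2}\ge ce^{-C|I|/\epsilon}$. By \eqref{E:annealed} with $\beta=0$, Lemma \ref{L:class}, and \eqref{E:norms},
\[
\sigma_{\epsilon,\delta}(I)\ge\bar\sigma+ce^{-C|I|/\epsilon}-C\|m-\bar m\|\,|\log\epsilon|^2 .
\]
Here $\bar\sigma\ge\check\sigma(\kappa_\epsilon)$, the variables $\gamma^{-1/2}\|m-\bar m\|$ are tight, and $\gamma/\beta\le\sqrt\gamma\le\epsilon^{-1/2}e^{-c_0/(2\epsilon)}$. Hence $X_\epsilon(I)\to\infty$ in probability along this sequence, for every sufficiently short interval $I$.
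\end{remark}

\end{document}
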